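\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\zar}{\operatorname{Zar}}
\newcommand{\kr}{\operatorname{Kr}}
\newcommand{\sss}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{Cl}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\mf}{\mathfrak}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}

\title{Homeomorphisms of spaces of valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finocchiaro, Fontana and Loper realized the space $\zar(K|A)$ of valuation
domains of a field $K$ containing a subring $A$ as the prime spectrum of a
Kronecker function ring. We show that the ring can in turn be recovered from the
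space. Among pairs with $A$ Noetherian and $K$ of transcendence degree at least
two over $A$, every homeomorphism for the Zariski topology is induced by an
isomorphism of perfect closures, unique up to Frobenius. The characteristic is
arbitrary, and $K$ need not be finitely generated. Neither hypothesis can be
dropped. In particular, over a polynomial ring in countably many variables over
$\overline{\mathbb Q}$, all finitely generated fields have homeomorphic spaces
of valuation domains.
\end{abstract}

\maketitle

\section{Introduction}

Zariski attached to a field $K$ and a subring $A$ the space $\zar(K|A)$ of all
valuation domains of $K$ containing $A$, and proved that it is quasi-compact
\cite[Chapter VI, \S 17]{zasa}. When $K$ is the quotient field of $A$, Dobbs and
Fontana \cite{dofo} identified it with the spectrum of an explicit ring.
Finocchiaro, Fontana and Loper \cite[Section 3]{ffl} did so for every $A$, the
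notable new case being that of a subfield: $\zar(K|A)$ is canonically
homeomorphic to the spectrum of the B\'ezout domain
$$\kr(K|A):=\bigcap\{V(T)\mid V\in\zar(K|A)\}\subseteq K(T),$$
where $V(T)$ is the Gauss extension of $V$. Olberding \cite{ol} developed the
corresponding theory of locally ringed spaces.

The aim of this paper is to strengthen this realization to a reconstruction
from the bare topological space. Write $K^i$ for the perfect closure of $K$, and
$\td(K|A)$ for the transcendence degree of $K$ over the quotient field of $A$.
Our main result, Theorem \ref{main}, is the following.

\smallskip
\emph{If $A\subseteq K$ and $B\subseteq L$ are Noetherian subrings with
$\td(K|A)\geq2$ and $\td(L|B)\geq2$, then every homeomorphism
$\zar(K|A)\to\zar(L|B)$ is induced by an isomorphism $K^i\to L^i$, unique up to
a power of Frobenius, which carries the integral closure of $A$ onto that of
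$B$.}
\smallskip

So, for perfect fields in this range, $\kr(K|A)$ is determined by its spectrum,
and every homeomorphism between two such spectra comes from a ring isomorphism.

Earlier work on homeomorphism types of spaces of valuations found that they
remember little. De Felipe \cite{df} showed that, over a fixed algebraically
closed field, the space of valuations centered at a regular closed point depends
only on the dimension. Spirito \cite{sp} classified, for the constructible
topology, the spaces of valuation overrings of countable Noetherian local
domains. The closest positive results concern varieties. Koll\'ar, Lieblich,
Olsson and Sawin \cite{klos} recover a normal projective variety of dimension at
least two from its Zariski topology over uncountable fields of characteristic
zero, with further results over countable fields of characteristic zero. Castle
and O'Gorman \cite{co} treat quasi-projective varieties over uncountable
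algebraically closed fields of any characteristic. Such statements fail for
surfaces over finite fields \cite{wk}, a case which our theorem includes. We do
not use these results, since a homeomorphism of spaces of valuations is not
known in advance to descend to any model.

Section 2 collects preliminaries. Section 3 treats the case in which $A$ and $B$
are fields. We first detect the relatively algebraically closed subfields of
transcendence degree one. For this we use a variant of the topological pencils
of \cite{klos} and a theorem of Bogomolov, Pirutka and Silberstein \cite{bps},
which extends work of Totaro and Pereira. We then recover the field operations
from the pencils of $x$, $y$ and $x/y$. Passing through one-dimensional
subfields is a familiar strategy in the reconstruction of function fields from
Galois groups or Milnor $K$-theory \cite{bt,cp,to}, where a group related to
$K^\times$ is part of the data. Section 4 extends the result to Noetherian
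rings. Section 5 gives applications and shows that the hypotheses are needed.
In particular, Theorem \ref{flex} disproves the statement for arbitrary
subrings, even for unique factorization domains.

\section{Preliminaries, Boundaries and Amalgamation}

Unless stated otherwise, $Z:=\zar(K|A)$ has the Zariski topology. We do not
distinguish a valuation domain $V$ from its valuation $v$. For $x\in K$ put
$$N(x):=\{v\in Z\mid v(x)>0\},\qquad P(x):=\{v\in Z\mid v(x)<0\}.$$
These sets form a subbasis of closed sets. The space $Z$ is spectral, so it is
compact and Hausdorff in the constructible topology \cite{ffl}. The phrase ``by
compactness'' refers to this fact. The \emph{closed constructible} sets are the
complements of the quasi-compact open sets, so homeomorphisms preserve them. If
$v$ has residue field $Kv$ and center $\mf p$ on $A$, its closure $\ad(v)$ is
naturally $\zar(Kv|A/\mf p)$. The \emph{boundary} of a closed set $F$ will mean
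$$\partial F:=\{v\notin F\mid \ad(v)\cap F\neq\emptyset\}.$$
A \emph{model} is an integral projective $A$-scheme whose function field is
given as a subfield of $K$ containing $A$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[\rm(1)] For a field $A\subseteq K_0\subseteq K$, the restriction
$\rho:Z\to\zar(K_0|A)$ is surjective, is continuous for the Zariski and
constructible topologies, and lifts specializations and generizations. Thus
$\partial\rho^{-1}(F)=\rho^{-1}(\partial F)$. It is a homeomorphism if $K|K_0$
is purely inseparable.
\item[\rm(2)] The center map from $Z$ to a model is surjective, continuous and
closed. If $A$ is Noetherian, every proper closed constructible set is the
preimage of an effective Cartier divisor on any sufficiently large model.
\item[\rm(3)] If a local subring $R$ is integrally closed in $K$, the space of
valuation domains of $K$ dominating $R$ is connected.
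\item[\rm(4)] Let $\Phi\subseteq Z$ be connected and proconstructible, and let
$F$ be closed constructible. If $\Phi\cap\partial F=\emptyset$, then
$\Phi\subseteq F$ or $\Phi\cap F=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (2) are standard \cite[Chapter VI]{zasa}. For the last assertion of (2),
take a model on which the elements defining the set are morphisms to $\PP^1$,
and blow up the resulting closed subset.

(3) is Zariski's connectedness theorem for valuations; see \cite{hlot}. Indeed,
every model over $R$ has $R$ as its ring of global functions, hence has
connected closed fiber \cite[Tag 03H2]{stacks}, and a disconnection would
descend to one of these fibers.

(4) The set $F\cap\Phi$ is constructible and stable under generization in the
spectral space $\Phi$. So it is open as well as closed in $\Phi$.
\end{proof}

\begin{lem}\label{amal}
Let $L_1,L_2$ be subfields of $K$, algebraically disjoint over a common subfield
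$M$ which is algebraically closed in $L_1$. Valuations of $L_1$ and $L_2$ that
agree on $M$ have a common extension to $K$.
\end{lem}

\begin{proof}
After passing to perfect closures, $L_1|M$ is regular, so $L_1$ and $L_2$ are
linearly disjoint over $M$. Let $V_1,V_2,V$ be the valuation domains of
$L_1,L_2,M$. The ring $V_1\otimes_VV_2$ is flat over $V$, so it embeds in
$L_1\otimes_ML_2\subseteq K$. It has a prime lying over the maximal ideals of
both $V_1$ and $V_2$. Take a valuation centered at this prime.
\end{proof}

If $k$ is a subfield of $K$ and $x\in K$ is transcendental over $k$, we write
$$[x]:\zar(K|k)\longrightarrow\zar(k(x)|k)=\PP^1_k$$
for the restriction map. It takes values in the set of points of the scheme
$\PP^1_k$. The next lemma is a variant of the known fact that a dominant
morphism is determined, up to Frobenius, by its underlying map (cf.\
\cite{stix}).

\begin{lem}\label{unique}
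Let $k\subseteq K$ be perfect fields of characteristic exponent $p$, and let
$f,g\in K$ be transcendental over $k$. Suppose that $[f]$ and $[g]$ define the
same partition of $\zar(K|k)$ and have the same fiber over each of
$0,1,\infty$. Then $g=f^r$ for some $r\in p^{\mathbb Z}$.
\end{lem}

\begin{proof}
The same valuations are trivial on $k(f)$ and on $k(g)$. Hence $k(f,g)$ is the
function field of a smooth projective curve $C$, with constant field $k_1$, say.
Extracting $p$-th roots in this field, we may assume that $f,g:C\to\PP^1_k$ are
separable. Let $S\subset\PP^1_k$ be a nonempty finite set of closed points
containing the images under $f$ of the ramification points of $f$ and of $g$.

For a closed point $c\notin S$, the divisor $f^*c$ is reduced and equals $g^*c'$
for some $c'$. So, if $u\in k(f)$ has no zero or pole in $S$, its divisor is the
pullback under $g$ of a divisor of degree zero, and $u\in k_1(g)$. Such elements
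generate $k(f)$, since they include $1+u'$ for every $u'$ vanishing on $S$. By
symmetry $k_1(f)=k_1(g)$. Thus $g$ is a M\"obius transform of $f$ fixing
$0,1,\infty$, that is, $g=f$.
\end{proof}

\section{Pencils and the Zariski--Riemann Space over a Field}

In this section $k\subseteq K$ and $l\subseteq L$ are fields, and
$Z:=\zar(K|k)$. Replacing $K$ by $K^i$, and $k$ by its algebraic closure in
$K^i$, does not change $Z$. \emph{We therefore assume that $K$ and $L$ are
perfect and that $k$ and $l$ are algebraically closed in them.}

For $x\in K\setminus k$, let $E_x$ be the algebraic closure of $k(x)$ in $K$.
Let $\mathcal E(K)$ be the set of these fields. We call $x,y\in K\setminus k$
\emph{independent} if they are algebraically independent over $k$, that is, if
$E_x\neq E_y$.

A \emph{pencil} is an infinite family $(F_c)$ of pairwise disjoint, nonempty,
closed constructible subsets of $Z$, each of which has boundary equal to
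$Z\setminus\bigcup_cF_c$. We call this set the boundary of the pencil. By Lemma
\ref{basic}(1), the fibers of $[x]$ over closed points form a pencil with
boundary $\zar(K|E_x)$.

We use the following consequence of \cite[Theorem 1.1]{bps}. \emph{Given
infinitely many pairwise disjoint connected reduced divisors on a normal proper
variety over an algebraically closed field, there is a morphism onto a smooth
projective curve such that all but finitely many of them are set-theoretically
fibers.}

\begin{prop}\label{pencil}
The boundary of every pencil contains $\zar(K|E)$ for some
$E\in\mathcal E(K)$.
\end{prop}

\begin{proof}
Fix a member $F_0$. It is the preimage of a Cartier divisor $D_0$ on a normal
model $X$. Let $D_c\subseteq X$ be the image of $F_c$. It is closed, and it is
disjoint from $D_0$ if $c\neq0$. In that case the preimage of $D_c$ in $Z$
misses $F_0\cup\partial F_0$. Hence it is covered by members of the pencil, and
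by compactness it meets only finitely many of them. It follows that
\begin{equation}\label{fin}
\text{each $D_c$ meets only finitely many $D_{c'}$.}
\end{equation}

Each $D_c$ contains a prime divisor. Otherwise, cutting $X$ by $\dim X-1$
hypersurfaces chosen by prime avoidance, we get a closed set of pure dimension
one that misses $D_c$ and meets $D_0$ in a nonempty finite set. A valuation
centered at the generic point of a component meeting $D_0$ then lies in
$\partial F_0\setminus\partial F_c$, which is impossible.

By \eqref{fin} there are infinitely many pairwise disjoint prime divisors
$H_j\subseteq D_{c_j}$, with distinct indices $c_j$. The variety $X_{\bar k}$ is
normal and integral. After discarding finitely many $j$, we obtain a morphism
$f$ from $X_{\bar k}$ onto a curve $C$ such that each $(H_j)_{\bar k}$ is a
union of fibers.

Take a nonconstant $g\in\bar k(C)$ with poles only under $H_1$. Its conjugates
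over $k(X)$ also have poles only along $(H_1)_{\bar k}$. They are thus regular
on the generic fiber of $f$, hence algebraic over $\bar k(C)$. So some
coefficient $x\in k(X)$ of the minimal polynomial of $g$ is nonconstant and
algebraic over $\bar k(C)$. If $v\in\zar(K|E_x)$, the closure of its center on
$X$ meets every $H_j$. By \eqref{fin}, $v$ lies in no $F_c$.
\end{proof}

For the rest of the section we assume $\td(K|k)\geq2$, and we identify $Z$ with
$\zar(L|l)$ by means of a given homeomorphism. A point of $Z$ is thus a
valuation of both $K$ and $L$.

\begin{cor}\label{curves}
There is a bijection $E\mapsto E'$ from $\mathcal E(K)$ to $\mathcal E(L)$ with
$\zar(K|E)=\zar(L|E')$. Two points of $Z$ agree on $E$ if and only if they agree
on $E'$. Moreover, $\td(L|l)\geq2$.
\end{cor}

\begin{proof}
The sets $\zar(K|E)$ are pairwise incomparable. By Proposition \ref{pencil} they
are exactly the minimal boundaries of pencils. This gives the bijection and the
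last assertion.

Let $x\in E\setminus k$, and let $W$ be a nontrivial valuation domain in
$\zar(E'|l)$. The set of points extending $W$ is connected, by Lemma
\ref{basic}(3), and it misses the boundary of the pencil of $[x]$. By Lemma
\ref{basic}(4), $[x]$ is constant on it. So points that agree on $E'$ agree on
$E$. The converse follows by symmetry.
\end{proof}

\begin{oss}\label{diag}
Let $x,y$ be independent. On $N(x/y-1)$ we have $[x]=[y]$. Conversely, if
$\alpha\in\zar(E_x|k)$ and $\beta\in\zar(E_y|k)$ satisfy
$[x](\alpha)=[y](\beta)$, then they have a common extension in $N(x/y-1)$. To
see this, start from the appropriate specialization of the $(x-y)$-adic
valuation of $k(x,y)$. Amalgamate it with $\alpha$ over $k(x)$, and then
amalgamate the resulting valuation of $E_x(y)$ with $\beta$ over $k(y)$, using
Lemma \ref{amal}.
\end{oss}

\begin{lem}\label{level}
For $x\in K\setminus k$, there is a subfield $M\subseteq E'_x$, finitely
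generated over $l$, such that $[x]$ factors through $\zar(M|l)$.
\end{lem}

\begin{proof}
Choose $y$ independent of $x$, and choose $s\in E'_x\setminus l$. The set
$F:=N(x/y-1)$ is constructible. So membership in $F$ depends only on the
restriction to some field $L_1=E'_y(s,f_1,\dots,f_n)\subseteq L$. Put
$M:=L_1\cap E'_x$, which is algebraically closed in $L_1$. Since $E'_x$ and
$E'_y$ are linearly disjoint over $l$, we have
$[M:l(s)]=[ME'_y:E'_y(s)]<\infty$.

Let $z_1,z_2\in Z$ agree on $M$. By Remark \ref{diag}, some $z\in F$ agrees with
$z_1$ on $E_x$, hence on $E'_x$. By Lemma \ref{amal}, some $z'$ agrees with $z$
on $L_1$ and with $z_2$ on $E'_x$. Then $z'\in F$, and
$$[x](z_2)=[x](z')=[y](z')=[y](z)=[x](z)=[x](z_1).\qedhere$$
\end{proof}

Fix independent $x,y\in K$. Let $M_1,M_2,M_3$ be the fields given by Lemma
\ref{level} for $x$, $y$, $x/y$, and let $C_1,C_2,C_3$ be their smooth
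projective curves over $l$. The maps $[x],[y],[x/y]$ induce surjections of sets
$\phi_j:C_j\to\PP^1_k$. These send closed points to closed points and the
generic point to the generic point. Their fibers over closed points are proper
closed sets, hence finite. Put
$$L_0:=M_1M_2=l(C_1\times C_2),\qquad F_c:=[x/y]^{-1}(c).$$
The following is the key step.

\begin{prop}\label{descent}
The field $M:=L_0\cap E'_{x/y}$ is the function field of a curve of genus zero
over $l$, and $[x/y]$ factors through $\zar(M|l)$.
\end{prop}

\begin{proof}
The field $M_3$ is algebraic over $L_0$. Otherwise Lemma \ref{amal} would give a
point with $[x]=[y]=1$ and $[x/y]=0$. Let $\widetilde L$ be a finite normal
extension of $L_0$ containing $M_3$.

\emph{Step 1.} Choose a closed point $\xi\in C_1\times C_2$ lying over points
$a,b$ with $\phi_1(a)=\phi_2(b)=0$. The set $\Phi\subseteq\zar(L_0|l)$ of
valuations centered at $\xi$ is connected. Let $u_0,u_\infty\in\Phi$ be
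specializations of the divisorial valuations of $a\times C_2$ and
$C_1\times b$, respectively. At a point of $Z$ over the first divisorial
valuation, $x$ vanishes and $y$ is a unit. Since generizations lift, every point
over $u_0$ lies in $F_0$. Likewise, every point over $u_\infty$ lies in
$F_\infty$.

For $c\in\{0,\infty\}$, let $T_c$ be the image of $F_c$ in $\zar(L_0|l)$. Its
preimage in $\zar(\widetilde L|l)$ is a finite union of conjugates of a closed
constructible set, so $T_c$ is closed constructible. It contains exactly one of
$u_0,u_\infty$. By Lemma \ref{basic}(4), there is $u\in\Phi\cap\partial T_c$.
Lifting generizations, we find a point $z_c\in\partial F_c$ over $u$. Thus $z_c$
is trivial on $M_3$, and its restriction to $L_0$ is centered at $\xi$ and lies
outside $T_c$.

\emph{Step 2.} We claim that $g(M_3)$ is algebraic over $M_3$ for every
$g\in\operatorname{Aut}(\widetilde L|L_0)$. Suppose that this fails for some
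$g$. Let $X$ be a normal projective surface with function field $\widetilde L$
on which the inclusions of $M_1,M_2,M_3$ and the embedding $g|_{M_3}$ define
morphisms $\pi_1,\dots,\pi_4$. Put $\psi_j:=\phi_j\pi_j$ for $j\leq3$ and
$\psi_4:=\phi_3\pi_4$.

Given $\tilde u\in\zar(\widetilde L|l)$ with center $\eta\in X$, let
$w_3,w_4\in Z$ extend the restrictions of $\tilde u$ and $\tilde u\circ g$ to
$L_0M_3$. Both agree with $\tilde u$ on $L_0$. For $j=3,4$, Lemma \ref{basic}
shows that
\begin{equation}\label{transfer}
\begin{gathered}
([x],[y],[x/y])\text{ maps $w_j$ to }(\psi_1,\psi_2,\psi_j)(\eta),\\
\text{and maps $\ad(w_j)$ onto }(\psi_1,\psi_2,\psi_j)(\overline{\{\eta\}}).
\end{gathered}
\end{equation}

For $c\in\{0,\infty\}$, extend $z_c|_{L_0M_3}$ to $\widetilde L$, and let
$\Delta_c\subset X$ be the closure of its center. This is an irreducible curve
on which $\pi_3$ is nonconstant and $\psi_1=\psi_2=0$. Since
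$z_c|_{L_0}\notin T_c$, \eqref{transfer} gives $\psi_4\neq c$ at its generic
point. Hence $\psi_4\neq c$ at all but finitely many of its points.

Let $X\to\widetilde C\to C_3$ be the Stein factorization of $\pi_3$. The maps
$(\pi_3,\pi_j)$ are generically finite for $j=1,2,4$. So all but finitely many
closed fibers $\Gamma$ of $X\to\widetilde C$ have the following properties:
\begin{enumerate}
\item[(a)] $\Gamma$ is irreducible, and $\pi_1,\pi_2,\pi_4$ are nonconstant on
it;
\item[(b)] for each $c\in\{0,\infty\}$, $\Gamma$ has a point with
$\psi_1=\psi_2=0$ and $\psi_4\neq c$.
\end{enumerate}
Infinitely many closed points of $\PP^1_k$ are given by roots of unity. We may
therefore choose such a $\Gamma$ on which $\psi_3$ is an $m$-th root of unity,
for some $m$.

Apply \eqref{transfer} to a valuation centered at the generic point of $\Gamma$.
Then $w_3\in N(x^m/y^m-1)$, so $[x^m]=[y^m]$ on $\ad(w_3)$. This is a condition
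on the pair $([x],[y])$, so it also holds on $\ad(w_4)$. By (a), the residues
$\bar x$, $\bar y$, $\bar x/\bar y$ at $w_4$ are transcendental over $k$. Lemma
\ref{unique}, applied in the perfect field $Kw_4$, gives
$\bar x^m=\bar y^{mr}$ with $r$ an integral power of the characteristic
exponent. Here $r\neq1$, since $\bar x/\bar y$ is transcendental. If $r>1$,
every point of $\ad(w_4)$ with $[x]=[y]=0$ has $[x/y]=0$. If $r<1$, every such
point has $[x/y]=\infty$. Both contradict (b), and the claim follows.

\emph{Step 3.} By Step 2, the minimal polynomial over $L_0$ of an element of
$M_3\setminus l$ has its coefficients in $M$. So $M\neq l$, and $M$ is the
function field of a smooth projective curve $C$.

Let $z_1,z_2\in Z$ agree on $M$. By Lemma \ref{amal}, there is
$u\in\zar(L_0|l)$ that agrees with them on $M$ and has its center on $C_1$ in
$\phi_1^{-1}(1)$. As $M$ is algebraically closed in $L_0$, there are points
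$z'_1,z'_2$ extending $u$ such that $z'_j$ agrees with $z_j$ on $E'_{x/y}$.
Since $[x](z'_j)=1$, we have $[x/y](z_j)=[x/y](z'_j)=[1/y](z'_j)$. This depends
only on $u$. Hence $[x/y]$ factors through $C$.

In particular, $u_0$ and $u_\infty$ have different centers on $C$, so the
rational map $C_1\times C_2\dashrightarrow C$ is not defined at $\xi$. A
rational map from a smooth variety to a smooth projective curve of positive
genus is a morphism. Hence $C$ has genus zero.
\end{proof}

Say that $x^*\in L\setminus l$ \emph{matches} $x\in K\setminus k$ if $[x]$ and
$[x^*]$ define the same partition of $Z$ and have the same fiber over each of
$0,1,\infty$. In that case $x^*\in E'_x$, and $1-x^*$ and $1/x^*$ match $1-x$
and $1/x$. By Lemma \ref{unique}, the elements matching $x$ are then exactly the
powers $(x^*)^r$ with $r\in p^{\mathbb Z}$, where $p$ is the characteristic
exponent of $L$.

\begin{prop}\label{match}
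For independent $x,y\in K$, there are $x^*,y^*\in L$ such that $x^*$, $y^*$ and
$x^*/y^*$ match $x$, $y$ and $x/y$, respectively.
\end{prop}

\begin{proof}
Let $\phi:C\to\PP^1_k$ be induced by $[x/y]$. We also apply
$\phi,\phi_1,\phi_2$ to $\bar l$-points. Choose a coordinate $q$ on
$C_{\bar l}\cong\PP^1$ with its zero in $\phi^{-1}(0)$ and its pole in
$\phi^{-1}(\infty)$. Call an irreducible curve in $(C_1\times C_2)_{\bar l}$
\emph{oblique} if it dominates both factors. At a point of $Z$ centered on such
a curve, $x$ and $y$ are units, so $[x/y]\neq0,\infty$.

Thus the divisor of $q$ has no oblique component. For general $a_0,b_0$, the
function $q(a,b)/(q(a,b_0)q(a_0,b))$ then has no zeros or poles. So $q=s/t$ with
$s\in\bar l(C_1)$ and $t\in\bar l(C_2)$. Both are nonconstant, because
$E'_{x/y}$ differs from $E'_x$ and $E'_y$.

For every $\lambda\in\bar l^\times$, the locus $s=\lambda t$ contains an oblique
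curve. Hence $\phi^{-1}(0)$ and $\phi^{-1}(\infty)$ each consist of a single
$\bar l$-point, which is therefore rational. So we can take $q\in M$ and, by
Hilbert's Theorem 90, $s\in M_1$ and $t\in M_2$. Testing on the divisors
$a\times C_2$ and $C_1\times b$ gives
$$N(s)=N(x),\quad P(s)=P(x),\quad N(t)=N(y),\quad P(t)=P(y).$$

Let $\Lambda\subset\bar l^\times$ be the set of values of $q$ on $\phi^{-1}(1)$.
It is finite, nonempty and stable under $G:=\operatorname{Gal}(\bar l|l)$. Put
$H:=\Lambda\Lambda^{-1}$. Below, $a,a'\in C_1(\bar l)$ and $b\in C_2(\bar l)$
range over points at which $s$, respectively $t$, is a unit. By Remark
\ref{diag}, $\phi_1(a)=\phi_2(b)$ if and only if some point of $F_1$ has the
closed points under $a$ and $b$ as its centers. That is,
$$\phi_1(a)=\phi_2(b)\iff s(a)\in\Lambda\,t(\tau b)\text{ for some }\tau\in G.$$
Since $\phi_2$ and $t$ are surjective, it follows that
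$$\phi_1(a)=\phi_1(a')\iff s(a)\in H\,s(\tau a')\text{ for some }\tau\in G.$$

For $h_1,h_2\in H$, points at which $s$ takes the values $1,h_1,h_1h_2$ thus
have the same image under $\phi_1$. As $G$ fixes $1$, we get $h_1h_2\in H$. So
$H$ is the group of $n$-th roots of unity, where $n:=|H|$. Consequently $[x]$
and $[s^n]$ define the same partition. By symmetry, so do $[y]$ and $[t^n]$.

All elements of $\Lambda$ have the same $n$-th power $\lambda$. Choose $a,b$
with $\phi_1(a)=\phi_2(b)=1$. A point of $Z$ centered at $(\tau a,b)$ lies in
$F_1$, so $s(\tau a)^n=\lambda\,t(b)^n$ for all $\tau\in G$. Hence
$s(a)^n\in l$, and likewise $t(b)^n\in l$. The elements $x^*:=s^n/s(a)^n$ and
$y^*:=t^n/t(b)^n$ therefore match $x$ and $y$.

Finally, both $[x/y]$ and $[x^*/y^*]$ factor through $C$. By Lemma \ref{amal},
every point of $C$ is the center of a point of $Z$ with $[y]=1$. At such a
point, $[x/y]=[x]$ and $[x^*/y^*]=[x^*]$. So $x^*/y^*$ matches $x/y$.
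\end{proof}

\begin{thm}\label{field}
Assume $\td(K|k)\geq2$. Every homeomorphism $\zar(K|k)\to\zar(L|l)$ has the form
$V\mapsto\sigma(V)$ for an isomorphism $\sigma:K\to L$. This isomorphism is
unique up to a power of Frobenius, and $\sigma(k)=l$.
\end{thm}

\begin{proof}
Given finitely many $x_j\in K\setminus k$, some nontrivial $v\in Z$ is trivial
on every $E_{x_j}$. Indeed, take a model of dimension at least two whose
function field contains the $x_j$. Choose two $\bar k$-points at which each
$x_j$ takes different values, join them by an irreducible curve, and center $v$
on its image. We call such a $v$ \emph{auxiliary} for the $x_j$.

\emph{Step 1: a coherent choice of matches.} For independent $x,y$, call matches
$x^*,y^*$ \emph{linked} if $x^*/y^*$ matches $x/y$. This relation is symmetric.
By Proposition \ref{match}, each match of $x$ is linked to a match of $y$. The
latter is unique, because $x^*$ and $y^*$ are algebraically independent.

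Let $S\subset K\setminus k$ be finite. Let $v$ be auxiliary for the elements of
$S$ and for their nonconstant quotients. Choose $w\neq0$ with $v(w)>0$, and a
match $w^*$ of $w$. For $x\in S$, let $x^*$ be the match linked to $w^*$. If
$x,y\in S$ are independent, so are $x/w$ and $y/w$, since $v$ is trivial on
$E_{x/y}$ but not on $E_{x/w}$. Hence $(x^*/w^*)/(y^*/w^*)^r$ matches $x/y$ for
some $r\in p^{\mathbb Z}$. This element, $x^*$ and $y^*$ are units at $v$, while
$w^*$ is not. So $r=1$, and $x^*,y^*$ are linked.

Now fix independent $x_0,y_0$ and a match $x_0^*$. Each finite set $S$
containing $x_0,y_0$ has a choice of matches that includes $x_0^*$ and in which
all independent pairs are linked. This choice is unique, since every element of
$S$ is independent of $x_0$ or of $y_0$. The choices therefore glue to a map
$\sigma:K\setminus k\to L\setminus l$.

\emph{Step 2: multiplication.} For independent $x,y$ we have
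$\sigma(x/y)=(\sigma x/\sigma y)^r$ for some $r$. Also $\sigma x/\sigma(x/y)$
matches $y$, so it lies in $E'_y$. This forces $r=1$. Thus $\sigma$ is
multiplicative on independent pairs.

For $a\in k^\times$ and independent $w,w'$ we get
$\sigma(aw)\sigma(w')=\sigma(w)\sigma(aw')$. So
$\sigma(a):=\sigma(aw)/\sigma(w)$ does not depend on $w\in K\setminus k$. It
lies in every $E'_w$, hence in $l$.

Given $a,b\in K^\times$, take $v$ auxiliary for the nonconstant elements among
$a,b,ab$, and take $w\neq0$ with $v(w)>0$. Then
$\sigma(ab)\sigma(w)=\sigma(abw)=\sigma(a)\sigma(b)\sigma(w)$. So
$\sigma:K^\times\to L^\times$ is a homomorphism. It satisfies
$N(\sigma a)=N(a)$ and $P(\sigma a)=P(a)$ for all $a$.

\emph{Step 3: addition.} For $x\notin k$ we have $\sigma(1-x)=(1-\sigma x)^r$
for some $r$. At a point of $P(x)$ the element $(1-x)/x$ is a unit, hence so is
$(1-\sigma x)^r/\sigma x$. Thus $r=1$. It follows that
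$\sigma(a-b)=\sigma a-\sigma b$ for $a,b\in K^\times$ with $a/b\notin k$. In
particular $\sigma(-1)=-1$. If $a/b\in k$ and $a\neq b$, the same formula
follows on writing $a-b=(a-w)-(b-w)$ with $w/a\notin k$.

With $\sigma(0):=0$, we have a field embedding. The same construction in the
other direction shows that every $y\in L\setminus l$ matches some $x\in K$. Then
$y$ is a $p^{\mathbb Z}$-power of $\sigma x$. As $\sigma(K)$ is perfect,
$\sigma$ is onto. Since $P(\sigma a)=P(a)$ for all $a$, it induces the given
homeomorphism. Intersecting all valuation domains gives $\sigma(k)=l$.

\emph{Step 4: uniqueness.} If $\sigma'$ also induces the homeomorphism, then
$\sigma'x$ matches $x$, so $\sigma'x=(\sigma x)^{r(x)}$ for $x\notin k$. For
independent $x,y$, multiplicativity gives $r(x)=r(xy)=r(y)$. Hence $r$ is
constant on $K\setminus k$, and this set generates $K$.
\end{proof}

\section{The Case of Noetherian Subrings}

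Let $A$ be a Noetherian subring of $K$ and let $Z:=\zar(K|A)$. If
$U\subseteq\sss(A)$ is nonempty and stable under generization, we write $Z_U$
for its preimage in $Z$. As $U$ is quasi-compact, $Z_U$ is proconstructible, and
its closed constructible sets are the traces of those of $Z$. For $U=\{0\}$ we
get the \emph{generic fiber} $Z_0$, the space of valuations trivial on $A$.

\begin{oss}\label{poles}
Each $V\in Z_U$ has the generization $V_0:=(A\setminus\{0\})^{-1}V\in Z_0$. Let
$g\in K$, and let $F\subseteq Z_U$ be a closed constructible set containing
$P(g)\cap Z_0$. If $V\notin F$, then $V_0\notin F$, so $bg\in V$ for some
nonzero $b\in A$. By compactness, a single $b$ satisfies
$P(bg)\cap Z_U\subseteq F$.
\end{oss}

Call a space \emph{of field type} if it is homeomorphic to $\zar(L|l)$ for some
field extension $L|l$.

\begin{lem}\label{nottype}
Suppose that $\td(K|A)=1$ and that $U$ consists of $0$ and a nonempty set of
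primes of height one. Then $Z_U$ has Krull dimension at least two and is not of
field type.
\end{lem}

\begin{proof}
A residually transcendental valuation centered at a nonzero prime of $U$ is
neither generic nor closed in $Z_U$. So $\dim Z_U\geq2$. Suppose that
$Z_U=\zar(L|l)$, with $L|l$ normalized as in Section 3. Then $\td(L|l)\geq2$.

The fibers over the nonzero primes of $U$ are closed constructible, have
boundary $Z_0$, and contain all closed points. Closed points are dense in
$\zar(L|l)$, by the Nullstellensatz. So there are infinitely many such fibers,
and they form a pencil. By Proposition \ref{pencil}, $Z_0\supseteq\zar(L|E)$ for
some $E\in\mathcal E(L)$. Take $y\in L\setminus E$. Then $F_0:=N(y)$ and
$F_1:=P(y)$ are disjoint closed constructible sets that both meet $Z_0$, and
$\partial F_0=\partial F_1$.

We show that no such pair exists in $Z_U$. By Lemma \ref{basic}(1), we may
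assume that $K$ is finitely generated over the quotient field of $A$. Then $Z_0$
is a regular projective curve. Choose $g\in K$ with polar set $F_0\cap Z_0$ and
vanishing on $F_1\cap Z_0$. By Remark \ref{poles}, $P(bg)\cap Z_U\subseteq F_0$
for some nonzero $b\in A$. Each point of $F_1$ then lies in $N(b'bg)$ for some
nonzero $b'\in A$. By compactness, after replacing $b$ by a multiple, we also
have $F_1\subseteq N(bg)$.

Take $0\neq a\in\mf q\in U$, and let $v\in Z_0$ be a zero of $abg-1$. Then
$v\notin F_0$, and $abg$ is a unit at every specialization of $v$. So $\ad(v)$
misses $F_1$, whereas a specialization of $v$ centered at $\mf q$ lies in
$P(bg)$, hence in $F_0$. Thus $v\in\partial F_0\setminus\partial F_1$, a
contradiction.
\end{proof}

\begin{prop}\label{generic}
Let $A\subseteq K$ and $B\subseteq L$ be Noetherian, with $\td(K|A)\geq2$ and
$\td(L|B)\geq2$. Every homeomorphism $\zar(K|A)\to\zar(L|B)$ maps the generic
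fiber onto the generic fiber.
\end{prop}

\begin{proof}
We claim that, for a closed constructible set $F\subseteq Z_U$, the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] Every point of $F$ is centered at a closed point of $U$.
\item[(ii)] The closure in $Z_U$ of every point of $F$ has dimension at most one
or is of field type.
\end{enumerate}
If $v$ is centered at a closed point $\mf p$ of $U$, its closure in $Z_U$ is
$\zar(Kv|\kappa(\mf p))$. So (i) implies (ii).

If (i) fails, choose $\mf p$ maximal among the non-closed points of $U$ in the
image of $F$. Every larger prime of $U$ has height one over $\mf p$. The set $F$
comes from a locally principal closed subset $D$ of a model $X$ whose generic
fiber has dimension at least two. All components of the fiber $X_{\mf p}$ have
dimension at least two, by semicontinuity \cite[13.1.3]{ega}. Hence $D_{\mf p}$
contains an irreducible curve. Choose $v\in F$ centered at its generic point and
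residually algebraic over that point. Lemma \ref{nottype}, applied to
$A/\mf p\subseteq Kv$, shows that (ii) fails. This proves the claim.

Consequently, the union of the fibers over the closed points of $U$ is
determined by the topology of $Z_U$: it is the union of the sets satisfying
(ii).

Identify the two spaces. Let $\Omega$ be the largest subset that is stable under
specialization, omits the generic point, and is a union of fibers both over
$\sss(A)$ and over $\sss(B)$. Its complement is the preimage of sets
$U\subseteq\sss(A)$ and $U'\subseteq\sss(B)$ stable under generization. The
union $\Omega_1$ of the fibers over the closed points of $U$ is nonempty, and it
coincides with the corresponding set for $U'$. By maximality of $\Omega$, the
set $\Omega\cup\Omega_1$ contains the generic point. So $U=\{0\}$ and
$U'=\{0\}$.
\end{proof}

To control a homeomorphism outside the generic fiber, we use a theorem of
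Moret-Bailly \cite{mb}. \emph{Over an algebraically closed field with a
nontrivial absolute value, a universally open (for instance, flat) morphism of
schemes of finite type is open on rational points.}

\begin{lem}\label{integral}
Let $x\in K$ be transcendental over $A$, and let $F\subseteq N(x)$ be a nonempty
closed constructible subset of $Z$. There is $v\in Z_0$ such that $\ad(v)$ meets
$F$ and misses $P(x)$.
\end{lem}

\begin{proof}
Write $F$ as the preimage of a closed set in a model on which $x$ is a morphism,
and choose a closed point of that set. This gives a finitely generated
$A[x]$-algebra $R\subseteq K$ and a maximal ideal $\mf n\ni x$, lying over a
maximal ideal $\mf m$ of $A$, such that every valuation centered at $\mf n$
lies in $F$.

It suffices to find a prime $\mf Q\subseteq\mf n$ that contains a monic element
of $A[x]$ and satisfies $\mf Q\cap A=0$. A valuation centered at $\mf Q$ then
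works, because the residue of $x$ is integral over $A$. If $\mf m=0$, take
$\mf Q=\mf n$.

Otherwise, choose a nonzero $g\in\mf mA[x]$ such that $R[1/g]$ is flat over
$A[x]$. Let $\mf P$ be maximal among the primes contained in $\mf n$ that omit
$g$. The Noetherian local domain $R_{\mf n}/\mf PR_{\mf n}$ becomes a field on
inverting the nonunit $g$, so it has dimension one. Since
$\mf m\not\subseteq\mf P$, the algebra $R/\mf P$ is quasi-finite over $A$ at
$\mf n$. By Zariski's Main Theorem, this local domain is the localization of a
finite $A$-subalgebra $A_1\subseteq R/\mf P$ at a maximal ideal.

Let $\Omega$ be an algebraic closure of its quotient field, and let
$\widetilde A$ be the integral closure of $A_1$ in $\Omega$. Choose a maximal
ideal $\mf M$ of $\widetilde A$ over that of $A_1$. By Krull--Akizuki,
$\mathcal O:=\widetilde A_{\mf M}$ is a valuation domain of rank one. The ring
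$\widetilde A$ is dense in $\mathcal O$. Indeed, if
$s\in\widetilde A\setminus\mf M$ and $ss'\equiv1\bmod\mf M$, then
$1/s=s'\sum_{j\geq0}(1-ss')^j$.

The natural map $\psi:R[1/g]\to\Omega$ is a rational point of
$\sss(R[1/g]\otimes_A\Omega)$, a scheme flat over the $x$-line. The points
congruent to $\psi$ modulo $\mf M\mathcal O$ on a finite set of generators of
$R$ form an open set. By \cite{mb}, one of them, say $\psi'$, satisfies
$\psi'(x)\in\widetilde A$. The prime $\mf P':=\ker(\psi'|_R)$ is contained in
$\mf n$, omits $g$, and contains a monic $f\in A[x]$.

Now $\mf P'\cap A[x]$ contains a minimal prime of $fA[x]$. This minimal prime
meets $A$ in $0$, because $A[x]/(f)$ is free over $A$. Going-down for
$A[x]\to R[1/g]$ provides the required $\mf Q\subseteq\mf P'$.
\end{proof}

\begin{thm}\label{main}
Let $A$ and $B$ be Noetherian subrings of fields $K$ and $L$, with
$\td(K|A)\geq2$ and $\td(L|B)\geq2$. Every homeomorphism
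$h:\zar(K|A)\to\zar(L|B)$ is induced by an isomorphism $\sigma:K^i\to L^i$ that
maps the integral closure of $A$ in $K^i$ onto the integral closure of $B$ in
$L^i$. The isomorphism $\sigma$ is unique in characteristic zero, and unique up
to a power of Frobenius in positive characteristic.
\end{thm}

\begin{proof}
We may assume that $K$ and $L$ are perfect. By Proposition \ref{generic} and
Theorem \ref{field}, the restriction of $h$ to $Z_0$ is induced by an
isomorphism $\sigma$, with the stated uniqueness. So we may assume that $K=L$
and that $h$ is the identity on the common generic fiber $Z_0$. We must show
that the integral closures $\bar A,\bar B$ coincide and that $h$ is the
identity.

Fix a transcendental $x$. By Remark \ref{poles}, there is a nonzero $b\in B$
such that $h(P(x))$ contains the subset $P(bx)$ of $\zar(K|B)$. Given
$\alpha\in\bar A$, choose $v\in Z_0$ with $v(x-\alpha)>0$. Its closure in
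$\zar(K|A)$ misses $P(x)$, so its closure in $\zar(K|B)$ misses $P(bx)$. This
means that $b\alpha\in\bar B$. In particular $b\alpha^n\in\bar B$ for all $n$.

If $\alpha\notin\bar B$, then $\alpha^{-1}$ is a nonunit of the Noetherian
domain $B[\alpha^{-1}]$. So some rank one valuation is nonnegative on $B$ and
negative on $\alpha$, which is impossible. Thus $\bar A\subseteq\bar B$. By
symmetry $\bar A=\bar B$, and $h$ maps $Z$ to itself.

For every transcendental $x$, the closed constructible set
$F:=N(x)\cap h^{-1}(P(x))$ is empty. Otherwise, the point $v$ of Lemma
\ref{integral} would contradict $h(\ad(v))=\ad(v)$.

It follows that $V$ and $h(V)$ are always comparable. If they were not, some $x$
would satisfy $V\in N(x)$ and $h(V)\in P(x)$. The ring $V\cap h(V)$ has quotient
field $K$ and nonzero Jacobson radical, so its units generate the field $K$.
Multiplying $x$ by such a unit if necessary, we could make it transcendental, a
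contradiction.

The map $h$ preserves the number of generizations of a point. Hence it fixes
every valuation of finite rank. These valuations are dense in the constructible
topology, because every point of a model is the center of a valuation of rank at
most one. So $h$ is the identity.
\end{proof}

\section{Some Applications and Counterexamples}

\begin{cor}\label{kron}
In the situation of Theorem \ref{main}, let $K$ and $L$ be perfect. Then every
homeomorphism $\sss(\kr(K|A))\to\sss(\kr(L|B))$ is induced by a ring isomorphism
fixing $T$. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\zar(K|A)$ and $\zar(L|B)$ are homeomorphic.
\item[\rm(ii)] $\kr(K|A)$ and $\kr(L|B)$ are isomorphic rings.
\item[\rm(iii)] Some isomorphism $K\to L$ maps the integral closure of $A$ onto
that of $B$.
\end{enumerate}
\end{cor}

\begin{proof}
An isomorphism $\sigma$ as in (iii), extended by $T\mapsto T$, maps $V(T)$ onto
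$\sigma(V)(T)$. So it gives an isomorphism of Kronecker function rings,
compatible with the homeomorphisms $Q\mapsto\kr(K|A)_Q\cap K$ of \cite{ffl}.
These homeomorphisms also give (ii)$\Rightarrow$(i). The rest is Theorem
\ref{main}.
\end{proof}

Taking for $A$ the prime subring, we obtain a statement about the space
$\zar(K)$ of all valuation domains of $K$.

\begin{cor}
Among perfect fields of transcendence degree at least two over their prime
fields, $\zar(K)$ determines $K$. Its homeomorphism group is
$\operatorname{Aut}(K)$, modulo Frobenius in positive characteristic. In
particular, $\zar(\mathbb R)$ has no nontrivial self-homeomorphism, and for
$n\geq2$ the homeomorphism group of $\zar(\mathbb Q(x_1,\dots,x_n))$ is the
Cremona group of rank $n$ over $\mathbb Q$.
\end{cor}

\begin{oss}
(a) The bound two cannot be lowered: every permutation of the closed points of
$\zar(k(x)|k)$ is a homeomorphism. We make no claim about particular rings $A$
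of large dimension when $\td(K|A)\leq1$.

(b) Theorem \ref{main} also holds for the inverse topology, which has the same
homeomorphisms. It fails for the constructible topology. In that topology
$\zar(\mathbb Q(x,y)|\mathbb Q)$ is infinite, compact, metrizable and
zero-dimensional. So it has uncountably many self-homeomorphisms, whereas
$\operatorname{Aut}(\mathbb Q(x,y))$ is countable.
\end{oss}

The theorem of \cite{ffl} holds for every subring, so it is natural to ask
whether Theorem \ref{main} does too. It does not.

\begin{thm}\label{flex}
Let $A:=\overline{\mathbb Q}[T_1,T_2,\dots]$ be a polynomial ring in countably
many variables. If $K$ and $L$ are any two finitely generated extensions of its
quotient field, then $\zar(K|A)$ and $\zar(L|A)$ are homeomorphic. In
particular, the space does not determine $\td(K|A)$.
\end{thm}

\begin{proof}
We use a back-and-forth argument. All varieties are over $\overline{\mathbb Q}$.
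For large $n$ we can write $K=K_0(T_{n+1},T_{n+2},\dots)$, where $K_0$ is
finitely generated over $\overline{\mathbb Q}(T_1,\dots,T_n)$ and the remaining
variables are algebraically independent over $K_0$.

A \emph{stage} for $K$ is a pair $(X,D)$. Here $X$ is a smooth variety,
projective over $\Aa^m$ for some $m\geq n$, with function field
$K_0(T_{n+1},\dots,T_m)$, and $D=\sum D_j$ is a simple normal crossings (snc)
divisor. Its \emph{strata} are the irreducible components of the intersections
of the $D_j$, including $X$ itself. They form a finite poset $\Sigma(X,D)$,
whose downward closed subsets we declare closed. For a subvariety $S$, put
$I(S):=\{j\mid S\subseteq D_j\}$.

Sending a valuation to the smallest stratum containing its center defines a
continuous map $\zar(K|A)\to\Sigma(X,D)$ with constructible fibers. It is
surjective, by Gauss extension in the remaining variables.

We allow two \emph{moves}. The first is the product with $\Aa^1$. The second is
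the blow-up of a smooth irreducible $C\subsetneq X$ having snc with $D$. In that
case the new divisor is the preimage of $D\cup C$, and $C$ may be a divisor.
Each move induces a map from the new poset to the old one, compatible with the
maps from $\zar(K|A)$.

\emph{Step 1: the combinatorics of a blow-up.} The $D_j$ with $j\notin I(C)$ cut
an snc divisor on $C$. Let $\Sigma(C)$ be its poset of strata. Let
$\iota:\Sigma(C)\to\Sigma(X,D)$ send $T$ to the smallest stratum containing it.
Locally, $D_j=\{z_j=0\}$ for coordinates $z_j$, and $C$ is defined by the $z_j$
with $j\in I(C)$ together with $e\geq0$ further coordinates. Here $e=0$ exactly
when $C$ is a stratum. It follows that the new strata are of two kinds:
\begin{itemize}
\item the strict transforms $\widetilde S$ of the strata $S\not\subseteq C$;
\item for $T\in\Sigma(C)$ and $J\subseteq I(C)$, with $J\neq I(C)$ if $e=0$, the
projective bundle $E_{T,J}$ over $T$ cut on the exceptional divisor by the
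$\widetilde D_j$, $j\in J$.
\end{itemize}
The only inclusions among them are
\begin{align*}
\widetilde S\subseteq\widetilde S'&\iff S\subseteq S',\\
E_{T,J}\subseteq E_{T',J'}&\iff T\subseteq T'\text{ and }J\supseteq J',\\
E_{T,J}\subseteq\widetilde S&\iff\iota(T)\subseteq S\text{ and }
I(S)\cap I(C)\subseteq J.
\end{align*}
The map to the old poset sends $\widetilde S$ to $S$ and $E_{T,J}$ to
$\iota(T)$. So the new poset and this map depend only on $\iota$ and on whether
$C$ is a stratum.

\emph{Step 2: copying a move.} Let $(X',D')$ be a stage for $L$, with a given
isomorphism $\Sigma(X,D)\cong\Sigma(X',D')$. Index the components of $D'$
accordingly. We show that a move on $(X,D)$ can be answered by moves on
$(X',D')$ so that the isomorphism lifts to the new posets. This is clear for the
first move and for the blow-up of a stratum. So let $C$ be a center that is not
a stratum.

Let $W_0\to X\times X'$ be the log product (cf.\ \cite{ks}). This is the affine
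morphism obtained locally by adjoining units $u_j$ subject to $z_j=u_jz'_j$,
where $z_j,z'_j$ are local equations of $D_j,D'_j$. Near a point where exactly
the $z_j$ with $j\in J$ vanish, $W_0\to X\times\mathbb G_m^J$ is a base change
of the smooth map $(z'_j)_{j\in J}$ from $X'$ to $\Aa^J$. Hence $W_0\to X$ is
smooth.

Remove from $W_0$ the preimage of $S\times S'$ whenever $S,S'$ are strata that
do not correspond but satisfy $I(S)=I(S')$. The remaining open set $W$ consists
of the points whose two images have corresponding smallest strata. A closed
fiber of $W\to X$ is a torus torsor over a nonempty open subset of a single
stratum of $X'$. So $W\to X$ is smooth and surjective, with irreducible closed
fibers.

By Jouanolou's lemma \cite[Lemme 1.5]{jo}, there is an affine variety $C'$ that
is a torsor under a vector bundle over the quasi-projective variety
$W\times_XC$. Then $C'\to C$ is smooth and surjective, with irreducible closed
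fibers. Combine $C'\to X'$ with a closed embedding of $C'$ in $\Aa^N$, where
$N>\dim C'$. This embeds $C'$ as a closed subvariety of $X'\times\Aa^N$ that is
not a stratum.

The divisors $D_j$ and $D'_j$ have the same scheme-theoretic preimage in $C'$.
Hence $I(C')=I(C)$, the variety $C'$ has snc with $D'\times\Aa^N$, and its
strata are the preimages of those of $C$. By the definition of $W$, the two maps
$\iota$ correspond. By Step 1, blowing up $C'$ answers the move.

\emph{Step 3: passage to the limit.} By resolution of singularities, there are
stages for $K$ and $L$ with empty divisors. Their posets have one element. Given
a stage and $f\in K^\times$, finitely many moves make $f$ a morphism to $\PP^1$
whose zeros and poles lie in $D$, by principalization of ideals
\cite[Main Theorem II]{hi}. Then $N(f)$ is the preimage of a closed subset of
the poset.

Enumerate $K^\times$ and $L^\times$ and treat their elements alternately,
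answering each move as in Step 2. We obtain two isomorphic inverse systems of
finite posets. The map from $\zar(K|A)$ to the limit of its system is surjective
by compactness. The topology of $\zar(K|A)$ is induced by this map, since every
$N(f)$ is the preimage of a closed set. As the space is $T_0$, the map is a
homeomorphism. The same holds for $L$.
\end{proof}

\end{document}
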